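# Topological numbers of superlattice potentials with many quasiperiods and the limit of random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Novikov's problem for superlattice potentials with an arbitrary number $N$ of quasiperiods. We prove a sharp inequality between the topological numbers of a potential and the length of the energy interval carrying its open level lines, together with two-sided bounds for the ballistic conductivity. For a superposition of one-dimensional modulations in general position, this interval is never longer than the oscillation of a single modulation. For $N$ equal harmonic modulations of unit total mean square, open level lines therefore occur only at levels $|c|\le\sqrt{2/N}$, and this bound is optimal. For random wave vectors and general profiles, the interval contracts to the percolation threshold of the limiting Gaussian potential. With probability tending to one, all level lines at a fixed distance in energy from the threshold then have diameter at most $\exp(40\log^2N)$, for all phases at once.

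## I. Introduction.

We study the level lines of a potential formed by many superposed modulations, and the conductivity of a two-dimensional electron gas whose cyclotron orbits drift along these lines. Maltsev [1] showed that open level lines of such potentials carry integer topological numbers $m$, which can be read from the anisotropy of the conductivity as the relaxation time $\tau$ tends to infinity. His results cover three quasiperiods, and four quasiperiods near periodic potentials. He also proposed potentials with large $N$ as a model of random potentials, and remarked that no rigorous theorem connected the two problems.

Our aim is to make this picture quantitative for every $N$ and to follow it as $N\to\infty$. Let $[\epsilon_1,\epsilon_2]$ be the energy interval carrying the open level lines.

First we show that $m$ and $\epsilon_2-\epsilon_1$ obey a sharp inequality (Theorem 1). The same quantities bound the ballistic conductivity from below (Theorem 2).

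The inequality has a strong consequence for superpositions. However many modulations are present, the interval is no longer than the oscillation of one of them. For $N$ equal harmonics, normalized to unit mean square, the interval and the ballistic conductivity are both $O(N^{-1/2})$, for every set of bounded wave vectors in general position (Theorem 3).

The position of the interval is a separate question, and general position does not decide it (Proposition 1). For most wave vectors, however, the interval converges to the percolation threshold of the Gaussian random potential (Theorem 4). This gives a rigorous connection of the kind asked for in [1].

## II. Basic definitions and earlier results.

Let $F$ be a continuous function on $\mathbb T^N=\mathbb R^N/2\pi\mathbb Z^N$, $N\ge2$, and let $k_1,\dots,k_N\in\mathbb R^2$ be wave vectors. We put

$$Kr=(k_1\cdot r,\dots,k_N\cdot r),\qquad V_\varphi(r)=F(\varphi+Kr),\qquad k(m)=\sum_j m_jk_j .$$

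Changing the phase $\varphi\in\mathbb T^N$ is the action of the "quasiperiodic group" of [1]. A *level line* is a connected component of a level set of $V_\varphi$.

**Definition 1.** *$K$ is in general position if $k(m)$ and $k(m')$ are linearly independent whenever $m,m'\in\mathbb Z^N$ are.*

Almost every $K$ has this property. For $N=3$ it is the "irrationality 3" of [1]. It implies that $K$ is injective and that $K\mathbb R^2$ is dense in $\mathbb T^N$.

For a line through the origin, the vectors $m$ with $k(m)$ orthogonal to it form a group of rank at most one. By Kronecker's theorem, the closure of the image of the line is therefore either $\mathbb T^N$ or a subtorus

$$H_m=\{x:\ m\cdot x\in2\pi\mathbb Z\},$$

where $m$ is irreducible and $k(m)$ is orthogonal to the line.

**Definition 2.** *$\epsilon_2$ is the supremum of the levels $c$ for which some set $\{V_\varphi\ge c\}$ has an unbounded component. $\epsilon_1$ is the infimum of the levels $c$ for which some set $\{V_\varphi\le c\}$ has one.*

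There are no open level lines outside $[\epsilon_1,\epsilon_2]$. This is the interval studied in [8, 9], and the next lemma is essentially contained there.

We use the standard *crossing lemma*: either a given open set contains a path joining the top and bottom of a rectangle inside it, or its complement contains a continuum joining the other two sides.

**Lemma 1.** *For $c>\epsilon_2$ the components of $\{V_\varphi\ge c\}$ have diameters bounded uniformly in $\varphi$. The same holds for $\{V_\varphi\le c\}$ with $c<\epsilon_1$. Moreover $\epsilon_1\le\epsilon_2$.*

*Proof.* Suppose the diameters are unbounded. After translations we obtain phases $\varphi_n\to\varphi$ for which $\{V_{\varphi_n}\ge c\}$ joins the origin to the circle of radius $n$. Taking Hausdorff limits in each disc shows that the component of the origin in $\{V_\varphi\ge c\}$ is unbounded, a contradiction. The second case is symmetric. Finally, a level with $\epsilon_2<c<\epsilon_1$ would contradict the crossing lemma in a large square. ∎

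The problem of describing open level lines was posed by Novikov [2]. For $N=3$, the work of Zorich [3] and Dynnikov (see [4]) shows that $\epsilon_1<\epsilon_2$ forces them into parallel strips. The integer labels of these strips are the topological numbers of Novikov and Maltsev [5]. For $N=4$, Novikov [6] and Dynnikov and Novikov [7] obtained such strips on an open dense set of parameters.

For arbitrary $N$, the interval and Lemma 1 are discussed in [8, 9]. For potentials with suitable rotational symmetry, Maltsev showed that the interval is a point, and in the case $N=4$ he estimated the nearby closed lines [10]. We know of no earlier bound on the interval that improves with $N$. Since these works do not supply the strips in the generality we need, we obtain them in the course of proving our inequality.

On the random side, Muirhead, Rivera and Vanneuville [11] proved that a wide class of planar Gaussian fields has percolation threshold zero. That sums of many plane waves are locally Gaussian is classical [12]. This local fact does not control unbounded level lines, because for fixed $N$ the potential is almost periodic and never decorrelates.

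## III. The drift trajectories and the conductivity tensor.

In the quasiclassical picture [13, 1], the centre of a cyclotron orbit drifts along the level lines of the potential averaged over the orbit. We take $V_\varphi$ to be this averaged potential and assume $F\in C^2$. In suitable units,

$$\dot r=u=J\nabla V_\varphi(r),$$

where $J$ is the rotation by $\pi/2$.

Let $r(t)$ be the trajectory starting at the origin, $u(t)$ its velocity, and $\langle\cdot\rangle$ the average over $\varphi$. The point $x=\varphi+Kr(t)$ moves on $\mathbb T^N$ according to $\dot x=KJK^{T}\nabla F$. This flow preserves volume, since $KJK^T$ is antisymmetric. Up to a constant factor, the drift conductivity in the relaxation time approximation is

$$\sigma^{ik}(\tau)=\int_0^\infty e^{-t/\tau}\,\langle u^i(t)u^k(0)\rangle\,dt .$$

By the mean ergodic theorem, $r(t)/t$ converges in $L^2$ to the conditional expectation $\bar u$ of $u$ on the invariant sets. Consequently

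$$\sigma^{ik}(\tau)/\tau\ \longrightarrow\ D^{ik}=\langle\bar u^i\bar u^k\rangle\qquad(\tau\to\infty).$$

We call $D$ the *ballistic conductivity*. Bounded trajectories have $\bar u=0$, so

$$\operatorname{tr}D\le\big\langle|\nabla V|^2\,\mathbf 1\{\epsilon_1\le V\le\epsilon_2\}\big\rangle .\tag{1}$$

In particular $D=0$ when $\epsilon_1=\epsilon_2$, because $\nabla F$ vanishes almost everywhere on a level set of $F$.

## IV. Topological numbers and the geometric limit for any number of quasiperiods.

Throughout this section $K$ is in general position. We measure the effect of a phase shift $h$ by

$$d(h)=\max_x|F(x+h)-F(x)| .$$

This function is continuous, even and periodic, and $d(0)=0$.

**Theorem 1.** *Let $F$ be continuous and $\epsilon_1<\epsilon_2$. There is an irreducible $m\in\mathbb Z^N$, unique up to sign, such that every level line of every $V_\varphi$ lies in a strip of fixed width $W$ orthogonal to $k(m)$. For every $h\in\mathbb R^N$ with $m\cdot h=\pi$,*

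$$\epsilon_2-\epsilon_1\ \le\ \max_{0\le s\le1}d(sh).\tag{2}$$

For $N=3,4$ the vector $m$ is the tuple of topological numbers of [1]. For Lipschitz $F$, inequality (2) gives

$$|m_j|\,(\epsilon_2-\epsilon_1)\le\pi\,\|\partial_jF\|_\infty,\qquad |m|\,(\epsilon_2-\epsilon_1)\le\pi\,\|\nabla F\|_\infty .\tag{3}$$

These bounds are sharp for every irreducible $m$. Equality holds in (2) for $F=\cos(m\cdot x)$, and in (3) when the cosine is replaced by a triangular wave.

The proof compares a curve on which the potential is high with a curve on which it is low. Almost periods are used as in [8, 9]. The idea that the difference set of two planar curves must be large appears in another form in [14].

**Definition 3.** *A track is a simple, locally finite polygonal curve that stays at bounded distance from a straight line and runs along it from $-\infty$ to $+\infty$.*

**Lemma 2.** *For every $c<\epsilon_2$ there are a phase $\varphi$ and a track on which $V_\varphi>c$. For every $c>\epsilon_1$ there are a phase and a track on which $V_\varphi<c$.*

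*Proof.* We prove the first statement. Choose $\eta>0$, a phase $\varphi$ and an unbounded connected set $X$ on which $V_\varphi\ge c+2\eta$. Choose $\rho>0$ such that $F$ changes by less than $\eta$ over distances at most $(3N+3)\rho$.

By compactness of the torus there is a finite set $P\subset X$ with the following property. For each $r\in X$ there are $p(r)\in P$ and $l(r)\in2\pi\mathbb Z^N$ with

$$|Kr-Kp(r)-l(r)|<\rho .$$

Join the points of $P$ by a connected finite polygonal set $\gamma$ on which $V_\varphi>c+\eta$. Let $S$ be the finite symmetric set of those $l\in2\pi\mathbb Z^N$ that lie within $3\rho$ of some $K(p-p')$ with $p,p'\in P$. Let $E$ be the real span of $S$.

If $r,r'\in X$ and $|K(r-r')|<\rho$, then $l(r)-l(r')\in S$. Since $X$ is connected, all the $l(r)$ lie in one coset of $E$. Thus $KX$ stays at bounded distance from $E$. As $X$ is unbounded, $E$ contains a vector $Ke\neq0$. Write

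$$Ke=\sum_i s_il_i,\qquad l_i\in S,\quad s_i>0,$$

with at most $N$ terms.

As $s$ runs over $\mathbb R$, the lattice point $\sum_i\lfloor ss_i\rfloor l_i$ moves by jumps $l_i$. We perform simultaneous jumps one at a time and obtain a sequence $w_n$, $n\in\mathbb Z$. Each term has the form $sKe-\sum_i\theta_il_i$ with $\theta_i\in[0,1]$. Each $l_i$ is within $3\rho$ of the plane $K\mathbb R^2$, so each $w_n$ is within $3N\rho$ of it.

Let $Kt_n$ be the orthogonal projection of $w_n$ onto this plane. The points $t_n$ run along the line $\mathbb Re$ from $-\infty$ to $+\infty$, at bounded distance from it. Moreover, $K(t_{n+1}-t_n)$ is within $3\rho$ of some $K(p-p')$. Hence the points $p+t_n$ and $p'+t_{n+1}$ are joined by a segment whose image under $K$ is shorter than $3\rho$.

These segments link the copies $\gamma+t_n$ into a chain. Since each $w_n$ is a period of $F$, the image of the chain in $\mathbb T^N$ lies within $(3N+3)\rho$ of $K\gamma$. Thus $V_\varphi>c$ on the chain. Erasing loops from a path along the chain gives the track. ∎

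Given a direction, let $y$ be a coordinate orthogonal to it. A track $\Gamma$ of this direction separates the plane into an upper and a lower domain. We call $\inf_\Gamma y$ its *bottom*.

**Lemma 3.** *Two parallel tracks at positive distance have different bottoms, and the one with the higher bottom lies in the upper domain of the other. For any two tracks, the closure of $\Gamma'-\Gamma$ is the whole plane if they are not parallel, and contains a line parallel to them if they are.*

*Proof.* Let $\Gamma,\Gamma'$ be parallel and at distance $\eta>0$. Suppose $\Gamma$ lies in the lower domain of $\Gamma'$. Then $\Gamma'$ together with its upper domain is connected and misses $\Gamma$, so it lies in the upper domain of $\Gamma$. Thus one track always lies above the other.

Say $\Gamma'$ lies above $\Gamma$. Its open $\eta$-neighbourhood then also lies in the upper domain of $\Gamma$, where $y\ge\inf_\Gamma y$. Hence $\inf_{\Gamma'}y\ge\inf_\Gamma y+\eta$, which proves the first statement.

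It follows that $\Gamma+t$ and $\Gamma'$ are at distance zero for every $t$ on the line $y(t)=\inf_{\Gamma'}y-\inf_\Gamma y$. This line therefore lies in the closure of $\Gamma'-\Gamma$. If the tracks are not parallel, every translate of $\Gamma$ visits both domains of $\Gamma'$ and so meets it. ∎

*Proof of Theorem 1.* Fix $\epsilon_1<c'<c<\epsilon_2$ and put $\delta=c-c'$. Lemma 2 gives tracks $\Gamma,\Gamma'$ and phases $\varphi,\varphi'$ with

$$\inf_\Gamma V_\varphi>c,\qquad\sup_{\Gamma'}V_{\varphi'}<c' .$$

If $t=r'-r$ with $r\in\Gamma$ and $r'\in\Gamma'$, the shift $\varphi'-\varphi+Kt$ carries the point $\varphi+Kr$ to $\varphi'+Kr'$. Therefore

$$d(\varphi'-\varphi+Kt)\ge\delta\qquad\text{for all }t\in\overline{\Gamma'-\Gamma}.$$

Since $d(0)=0$, these shifts are not dense in $\mathbb T^N$. By Lemma 3 the tracks are parallel, and the image of a line in their direction is not dense. The closure of that image is thus a coset of some $H_m$, with $k(m)$ orthogonal to the tracks. We obtain

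$$d\ge\delta\quad\text{on }\{x:\ m\cdot x\equiv\theta \bmod 2\pi\}\quad\text{for some }|\theta|\le\pi .$$

Any two admissible choices of $\Gamma$ are parallel to a common $\Gamma'$, so $\pm m$ does not depend on $c$ and $c'$. If $m\cdot h=\pi$, the point $(\theta/\pi)h$ lies in the above coset. Since $d$ is even, $\max_{0\le s\le1}d(sh)\ge\delta$. Letting $c\to\epsilon_2$ and $c'\to\epsilon_1$ proves (2).

It remains to construct the strips. Put $\lambda=|k(m)|$, choose $y$ so that $k(m)\cdot r=\lambda y$, and fix any phase $\psi$. For each $n\in\mathbb Z$, the map $t\mapsto\psi+Kt$ sends the line

$$\lambda y(t)=m\cdot(\varphi-\psi)+2\pi n$$

onto a dense subset of $\varphi+H_m$. We can therefore choose $t$ on this line with $V_\psi>c$ on $\Gamma+t$. In the same way we obtain translates of $\Gamma'$ on which $V_\psi<c'$.

Tracks of different kinds are at positive distance, by uniform continuity of $V_\psi$. By Lemma 3 their bottoms form two distinct arithmetic progressions of difference $2\pi/\lambda$, and the tracks alternate in the order of their bottoms. They cut the plane into *layers*, each bounded by one track of either kind.

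A level line misses all the tracks of at least one kind. It therefore stays in two adjacent layers, and these lie in a strip whose width does not depend on $\psi$.

Finally, a level between $c'$ and $c$ separates two adjacent tracks, so one of its components does. That component is unbounded. It determines the direction of the strips, and hence $\pm m$. ∎

The layers also give the conductivity. We take the $x$ axis along the strips.

**Theorem 2.** *Let $F\in C^2$ and $\epsilon_1<\epsilon_2$. As $\tau\to\infty$,*

$$\sigma^{xx}=\tau\,(D_0+o(1)),\qquad\sigma^{xy},\ \sigma^{yx}=O(1),\qquad\sigma^{yy}=O(1/\tau),$$

*where*

$$\Big(\frac{(\epsilon_2-\epsilon_1)\,|k(m)|}{\pi}\Big)^2\le D_0\le\big\langle|\nabla V|^2\,\mathbf 1\{\epsilon_1\le V\le\epsilon_2\}\big\rangle .$$

Together with (1), this shows that ballistic conduction occurs exactly when $\epsilon_1<\epsilon_2$. Its direction then determines $\pm m$, for every $N$.

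*Proof.* By Theorem 1, $|y(t)|\le W$. Stationarity gives

$$\sigma^{yy}=\frac1{2\tau^2}\int_0^\infty e^{-t/\tau}\langle y(t)^2\rangle\,dt\le\frac{W^2}{2\tau}.$$

Integration by parts gives $\sigma^{yx}=\tau^{-1}\int_0^\infty e^{-t/\tau}\langle y(t)u^x(0)\rangle\,dt=O(1)$. The same argument with $-t$ in place of $t$ bounds $\sigma^{xy}$. Since $\bar u^y=0$, we have $D_0=\langle|\bar u|^2\rangle$, and the upper bound is (1).

For the lower bound, take the layers of $V_\psi$ and let $g=\min(\max(V_\psi,c'),c)$. On each layer put $\Psi=\pm g+\text{const}$. Choose the sign so that $\Psi$ increases by $\delta$ from the lower boundary to the upper one, and choose the constants so that $\Psi$ is continuous.

Then $\Psi$ is Lipschitz, and $\Psi=(\delta\lambda/\pi)\,y+O(1)$. Also $J\nabla\Psi=\chi u$ almost everywhere, where $\chi\in\{0,\pm1\}$ is constant along trajectories. By the divergence theorem, the mean of $\chi u$ over a large square tends to a vector of length $\delta\lambda/\pi$.

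The flow preserves area and $\chi$, and has bounded speed. For fixed $t$ the limiting mean is therefore unchanged if we replace $u$ by the displacement over time $t$, divided by $t$. The absolute value of this displacement is a continuous function of the point $\psi+Kr\in\mathbb T^N$. Weyl's equidistribution theorem gives

$$\langle|r(t)|\rangle/t\ge\delta\lambda/\pi .$$

Let $t\to\infty$, then $\delta\to\epsilon_2-\epsilon_1$, and use $\langle|\bar u|^2\rangle\ge\langle|\bar u|\rangle^2$. ∎

## V. Superpositions of many modulations.

We now turn to sums of one-dimensional modulations,

$$V_\varphi(r)=\sum_{j=1}^Nv_j(k_j\cdot r+\varphi_j).\tag{4}$$

Averaging over cyclotron orbits of radius $r_B$ preserves this form. For a harmonic modulation it multiplies the amplitude by $J_0(r_B|k_j|)$.

**Theorem 3.** *Let $K$ be in general position.*

1. *For any continuous periodic profiles, $\epsilon_2-\epsilon_1\le\max_j(\max v_j-\min v_j)$.*
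2. *If $v_j=a_j\cos$ with $a_j\ge0$, then $\epsilon_1=-\epsilon_2$ and $\epsilon_2\le\max_ja_j$. If $\epsilon_2>0$, then for every $j$ with $m_j\ne0$,*
$$\epsilon_2\le a_j\sin\frac{\pi}{2|m_j|}.$$
3. *If all $a_j=\sqrt{2/N}$, so that $\langle V^2\rangle=1$, then every level line with $|c|>\sqrt{2/N}$ is bounded. Moreover, with an absolute constant $C$,*
$$\operatorname{tr}D\le\frac C{\sqrt N}\cdot\frac1N\sum_j|k_j|^2 .$$

In case 3 the values of $F$ fill the much larger interval $[-\sqrt{2N},\sqrt{2N}]$.

*Proof.* Suppose $\epsilon_1<\epsilon_2$ and $m_j\neq0$. Apply (2) to the shift $h$ that changes only the $j$-th phase, by $\pi/m_j$. It affects only one term of (4), which proves the first statement.

For a cosine, the right side of (2) equals $2a_j\sin(\pi/2|m_j|)$. Shifting all phases by $\pi$ changes the sign of $V$, so $\epsilon_1=-\epsilon_2$. This proves the second statement.

For the third, use (1) with the larger interval $|V|\le\sqrt{2/N}$. The cross terms $\sin x_i\sin x_j$ in $|\nabla V|^2$ average to zero, because $F$ is even in each variable. Hence

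$$\operatorname{tr}D\le\frac2N\sum_j|k_j|^2\cdot\operatorname{Prob}\Big(\Big|\sum_j\cos x_j\Big|\le1\Big),$$

where the $x_j$ are independent and uniform. The Berry–Esseen theorem bounds the probability by $C/\sqrt N$. ∎

The next example shows that the bound on the length is optimal. It also shows that for asymmetric profiles the interval may lie far from the mean value of the potential.

**Proposition 1.** *Let $N=2M+1\ge3$ and $v_j=N^{-1/2}v$. Let $v_\pm$ be the extreme values of $v$, and put $b=v_++v_-$. For every $\eta>0$ there is a nonempty open set of $K$, arbitrarily near $0$, on which*

$$|\sqrt N\,\epsilon_1-Mb-v_-|\le\eta,\qquad|\sqrt N\,\epsilon_2-Mb-v_+|\le\eta .$$

*Proof.* Drop the factor $N^{-1/2}$. Call a potential $U$ *$(c,\zeta,R)$-cellular* if, for all phases, the components of $\{U>c+\zeta\}$ and $\{U<c-\zeta\}$ have diameter at most $R$.

A sum of two waves with independent wave vectors is $(b,0,R)$-cellular, with $R$ locally uniform in these vectors. Indeed, it is at most $b$ on the grid of lines where one term is minimal, and at least $b$ on the grid where one term is maximal.

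Let $U$ be $(c,\zeta,R)$-cellular. Let $U'$ be $(b,0,R')$-cellular and vary by at most $\zeta'$ over distances at most $R+1$. We claim that $U+U'$ is $(c+b,\ \zeta+\zeta',\ \max(R',2R+2))$-cellular.

Take a component of $\{U+U'>c+b+\zeta+\zeta'\}$ of diameter greater than $2R+2$, and a point $r$ in it. The component contains a path from $r$ to the boundary of the disc of radius $R+1$ about $r$, lying in this disc. At some point of the path $U\le c+\zeta$. There $U'>b+\zeta'$, and so $U'(r)>b$. The whole component thus lies in $\{U'>b\}$. Sublevel sets are treated symmetrically, which proves the claim.

Now choose $M$ successive pairs from small open sets of ever shorter vectors. Their sum $U$ is $(Mb,\eta/2,R)$-cellular for some fixed $R$. Adding the last wave gives $\epsilon_2\le Mb+v_++\eta/2$.

If $k_N\ne0$ is short enough, the last wave is at least $v_+-\eta/2$ on a strip of width greater than $R$. No component of $\{U<Mb-\eta/2\}$ crosses this strip. By the crossing lemma, the strip contains arbitrarily long continua on which $U\ge Mb-\eta/2$. Lemma 1 then gives $\epsilon_2\ge Mb+v_+-\eta$. The estimates for $\epsilon_1$ are symmetric. ∎

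For $v=\sqrt2\cos$, the constant $\sqrt{2/N}$ of Theorem 3 is therefore best possible for every odd $N\ge3$. If $b\ne0$, the interval lies at distance of order $\sqrt N$ from the mean, on an open set of wave vectors.

## VI. Novikov problem and random potentials.

We now show that such displaced intervals are exceptional. Consider

$$V_{K,\varphi}(r)=N^{-1/2}\sum_{j=1}^Nv(k_j\cdot r+\varphi_j,\ k_j).$$

The profile $v(x,k)$ is smooth, has period $2\pi$ and zero mean in $x$, and depends on $k$ only through $|k|$. This dependence allows for the cyclotron averaging. The $k_j$ are independent, with a rotation invariant, compactly supported Lipschitz density $\mu$. We assume that $v$ does not vanish identically where $\mu>0$.

The limiting random potential is the centred Gaussian field $f$ with covariance

$$\kappa(r)=\sum_{n\ne0}\int|\hat v(n,k)|^2\cos(nk\cdot r)\,\mu(k)\,dk ,$$

where $\hat v(n,k)$ are the Fourier coefficients of $v$ in $x$.

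**Theorem 4.** *Fix $\eta>0$. With probability tending to $1$ as $N\to\infty$, the wave vectors have the following property. For every phase $\varphi$, every component of $\{V_{K,\varphi}\ge\eta\}$ and of $\{V_{K,\varphi}\le-\eta\}$ has diameter at most $\exp(40\log^2N)$. In particular, $\epsilon_1$ and $\epsilon_2$ converge in probability to $0$, the percolation threshold of $f$.*

The proof is a renormalization with small increases of the level, as in [15]. A small set of frequencies is discarded at each scale, as in quasiperiodic localization theory [16]. The independence that such a scheme needs is absent for fixed $K$. We obtain it from ever finer digits of the wave vectors.

Let $\Lambda_L=[-L,L]^2$. Let $T_L(V)$ be the supremum of $\min V$ over paths in $\Lambda_{2L}$ joining $\Lambda_L$ to $\partial\Lambda_{2L}$. Then

$$|T_L(V)-T_L(V')|\le\max_{\Lambda_{2L}}|V-V'| .$$

Let $q_K(L,c)$ be the normalized measure of the phases with $T_L(V_{K,\varphi})>c$. The symbols $\mathbb P$ and $\mathbb E$ refer to the wave vectors, except in Lemma 4. Positive constants $C,\alpha$ depend only on $v$ and $\mu$.

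We use the following case of [11, Theorem 1.7].

*Let $f$ be a centred, stationary, isotropic, almost surely $C^3$ Gaussian field on $\mathbb R^2$ with $\kappa(r)=O(1/|r|)$. Suppose that $(f(0),f(r),\nabla f(0),\nabla f(r))$ is nondegenerate for $r\ne0$. For $c>0$ there are $A,A'>0$ such that, for $L\ge1$, the set $\{f\ge c\}$ crosses an $L\times4L$ rectangle in the short direction with probability at most $Ae^{-A'\sqrt{\log L}}$.*

Our field satisfies these hypotheses. Its covariance is smooth and isotropic. The functions $|\hat v(n,\cdot)|^2\mu$ have a common compact support and summable Lipschitz constants, which gives the decay. The support of its spectral measure contains a circle about the origin, which gives nondegeneracy [11, Remark 1.2].

When both $K$ and $\varphi$ are random, the summands of $V_{K,\varphi}$ are independent, identically distributed and centred, with uniformly bounded $C^1$ norms. The central limit theorem and Kolmogorov's tightness criterion give convergence in law to $f$ in $C(\Lambda_{2L})$. A path counted in $T_L$ crosses one of four $L\times4L$ rectangles. Hence, for $c>0$ and with constants $A,A'$ depending on $c$,

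$$\limsup_{N\to\infty}\mathbb E\,q_K(L,c)\le Ae^{-A'\sqrt{\log L}} .\tag{5}$$

**Lemma 4.** *Let $L$ be a positive integer. Let $\xi_j$ be independent centred random $C^1$ functions on $\Lambda_{2L}$ with $|\xi_j|,|\nabla\xi_j|\le b_j$. Put $X=N^{-1/2}\sum_j\xi_j$ and $\beta^2=N^{-1}\sum_jb_j^2$. Then*

$$\mathbb P\big(\max_{\Lambda_{2L}}|X|>s\big)\le CL^2e^{-\alpha s^2/\beta^2}.$$

*Proof.* By Hoeffding's inequality, the $L^\nu$ norms of $X(r)$ and $\nabla X(r)$ are at most $C\beta\sqrt\nu$. On a unit square, Morrey's inequality gives $\max|X|\le C\|X\|_{W^{1,\nu}}$, uniformly in $\nu\ge4$. Summing over unit squares,

$$\mathbb E\max_{\Lambda_{2L}}|X|^\nu\le CL^2\,(C\beta\sqrt\nu)^\nu .$$

Apply Markov's inequality with $\sqrt\nu=s/(eC\beta)$. If this value of $\nu$ is less than $4$, the claim is trivial after increasing $C$. ∎

**Lemma 5.** *Let $L$ be a positive integer, $\ell\ge16$ an even integer, $s>0$ and $0<p\le1$. Suppose that $CL^2e^{-\alpha s^2\ell^2}\le p^2$, for suitable constants $C,\alpha$. Then, for every $N$ and $c$,*

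$$\mathbb P\big(q_K(L,c)\le p,\ \ q_K(\ell L,c+2s)>p^{3/2}\big)\le C\,(\ell^2p^{1/2}+\ell/L).$$

*Proof.* Divide the plane of wave vectors into squares of side $\rho=4\pi/(\ell L)$. Let $\mu_\rho$ be equal on each square to the minimum of $\mu$ there. Then $\int(\mu-\mu_\rho)\le C\rho$.

We sample each $k_j$ from the mixture $\mu=\mu_\rho+(\mu-\mu_\rho)$, and call $j$ *good* if the first part is used. For good $j$, let $\bar k_j$ be the centre of the square containing $k_j$. Let $\mathcal G$ be the $\sigma$-algebra generated by the set of good indices and these centres.

Given $\mathcal G$, the good $k_j$ are independent and uniform on their squares. If one coordinate of $t$ equals $\pm2\pi/\rho=\pm\ell L/2$, it follows that

$$\text{given }\mathcal G,\text{ the numbers }k_j\cdot t \bmod 2\pi\ \ (j\text{ good})\text{ are independent and uniform.}\tag{6}$$

Let $B\in\mathcal G$ be the event that at most $N/\ell^2$ indices are not good. By Markov's inequality, $\mathbb P(B^c)\le C\rho\ell^2\le C\ell/L$. Put

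$$U_\varphi(r)=N^{-1/2}\sum_{j\text{ good}}v(\bar k_j\cdot r+\varphi_j,\ \bar k_j).$$

Let $\bar q$ be the measure of the phases with $T_L(U_\varphi)>c+s$. It is $\mathcal G$-measurable.

For fixed $K$, apply Lemma 4 to $V_{K,\varphi}-U_\varphi$, with $\varphi$ as the random variable. We may take $b_j=C/\ell$ for good $j$ and $b_j=C$ otherwise. On $B$ this gives $\beta\le C/\ell$. Hence

$$\max_{\Lambda_{2L}}|V_{K,\varphi}-U_\varphi|\le s\quad\text{outside a set of phases of measure }p^2 .\tag{7}$$

In particular $\bar q\le q_K(L,c)+p^2$ on $B$. The event $B\cap\{q_K(L,c)\le p\}$ is therefore contained in

$$B'=B\cap\{\bar q\le2p\}\in\mathcal G .$$

Consider a path in $\{V_{K,\varphi}>c+2s\}$ from $\Lambda_{\ell L}$ to $\partial\Lambda_{2\ell L}$. It meets $z+\Lambda_L$ for one of the $8\ell$ points $z\in L\mathbb Z^2\cap\partial\Lambda_{\ell L}$. It also meets $z+t+\Lambda_L$ for one of the $4\ell$ points $t\in L\mathbb Z^2\cap\partial\Lambda_{\ell L/2}$. It leaves both of the squares $z+\Lambda_{2L}$ and $z+t+\Lambda_{2L}$.

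Translation by $z$ replaces $\varphi$ by $\varphi+Kz$, which is again uniform. Using (7) in both squares, we get on $B$

$$q_K(\ell L,c+2s)\le8\ell\sum_t\Big(\operatorname{meas}\{\varphi:\ T_L(U_\varphi)>c+s,\ T_L(U_{\varphi+Kt})>c+s\}+2p^2\Big).$$

By (6), the conditional expectation of each measure on the right, given $\mathcal G$, is exactly $\bar q^{\,2}$. Therefore

$$\mathbb E\big[q_K(\ell L,c+2s)\,\mathbf 1_{B'}\big]\le192\,\ell^2p^2 .$$

Markov's inequality and the bound on $\mathbb P(B^c)$ finish the proof. ∎

*Proof of Theorem 4.* It suffices to treat $\{V\ge\eta\}$, since $-v$ satisfies the same assumptions. Take a large integer $L_0$ and set

$$g_n=(3/2)^n(\log L_0)^{1/3},\qquad p_n=e^{-g_n},\qquad\ell_n=2\lceil g_n^3\rceil,\qquad s_n=1/g_n,$$

$$L_{n+1}=\ell_nL_n,\qquad c_0=\eta/4,\qquad c_{n+1}=c_n+2s_n .$$

Since $\sum2s_n=6/g_0$, all $c_n$ are at most $\eta/2$ when $L_0$ is large. By induction $\log L_n\le g_n^3$, while $s_n^2\ell_n^2\ge4g_n^4$. The hypothesis of Lemma 5 thus holds at every step. Note that $p_{n+1}=p_n^{3/2}$.

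Because $\sqrt{\log L_0}=g_0^{3/2}$, estimate (5) gives $\mathbb E\,q_K(L_0,c_0)\le p_0^2$ for large $L_0$ and all sufficiently large $N$. By Markov's inequality and Lemma 5,

$$q_K(L_n,c_n)\le p_n\qquad\text{for all }n\ge0,\tag{8}$$

except on an event of probability at most

$$p_0+C\sum_{n\ge0}\big(\ell_n^2e^{-g_n/2}+\ell_n/L_n\big).$$

Since $\ell_{n+1}\le4\ell_n$, the ratio $\ell_n/L_n$ at least halves at each step. The whole expression therefore tends to $0$ as $L_0\to\infty$.

It remains to pass from most phases to all phases. Assume (8), and let $n$ be the first index with $g_n>N^2$. Suppose that for some phase a component of $\{V\ge\eta\}$ has diameter greater than $6L_n$. After a translation it contains the origin and leaves $\Lambda_{2L_n}$, so $T_{L_n}\ge\eta$ for some phase $\varphi$.

Changing each $\varphi_j$ by at most $\alpha\eta/\sqrt N$ changes the potential by less than $\eta/2$ everywhere. For large $N$ this gives

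$$q_K(L_n,c_n)\ge\Big(\frac{\alpha\eta}{\pi\sqrt N}\Big)^N>e^{-N^2}>p_n,$$

contradicting (8).

Finally, $n\le1+5\log N$, and $\ell_i\le2N^6$ for $i<n$. Hence $6L_n\le\exp(40\log^2N)$ once $N$ is large compared with $L_0$. Letting first $N\to\infty$ and then $L_0\to\infty$ proves the theorem. ∎

Proposition 1 shows that exceptional wave vectors must be allowed. If $v$ does not depend on $k$, $v_++v_-\ne0$ and $\mu(0)>0$, the conclusion fails with positive probability for every large odd $N$.

## VII. Conclusion.

For any number of quasiperiods, the topological numbers and the length of the interval of open level lines limit each other through the sharp inequality (2). Together they bound the ballistic conductivity from below. For $N$ normalized harmonic modulations, the interval and the ballistic signal that reveals these numbers are both $O(N^{-1/2})$. For typical wave vectors the interval converges to the threshold of the Gaussian potential, and the level lines away from it are uniformly bounded in all phases.

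The statements on conductivity concern the drift model of Section III. Theorem 4 requires the wave vectors to have a density, and it gives no rate for the position of the interval. We have not determined whether, for fixed large $N$, the interval is exactly a point with positive probability.
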